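\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\h}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf A short proof of the subexponential bound for the van der Waerden numbers $W(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schoen's theorem that
$$W(3,k)\le \exp(O(k^{1-c}))$$
for some $c>0$. The proof works for every fixed $c<1$. It uses no Bohr sets, no almost-periodicity and no bound in Roth's theorem.
\end{abstract}

\section{Introduction}

The van der Waerden number $W(3,k)$ is the least $M$ such that, whenever $\{1,\dots,M\}$ is split into two classes $X$ and $Y$, either $X$ contains a non-trivial arithmetic progression with three terms or $Y$ contains one with $k$ terms.

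Green \cite{green} bounded $W(3,k)$ by looking for long progressions in sumsets. Combined with work of Croot, Ruzsa and Schoen \cite{crs}, this approach gives $W(3,k)\le\exp(O(k\log k))$, see \cite{cwalina-schoen}. The first bound of the form $\exp(O(k^{1-c}))$ is due to Schoen \cite{schoen}. His proof rests on the Bateman--Katz theory of large spectra and on a density increment over regular Bohr sets. In the other direction, Green \cite{green-lower} showed that $W(3,k)$ grows faster than any power of $k$.

If $Y$ has no $k$-term progression then $|X|\ge\lfloor M/k\rfloor$. Schoen's theorem therefore also follows from the later bounds in Roth's theorem of Bloom and Sisask \cite{bs-log} and of Kelley and Meka \cite{km}. The Kelley--Meka theorem, streamlined in \cite{bs} and sharpened in \cite{bs-improved,raghavan}, even gives $W(3,k)\le\exp((\log k)^{O(1)})$, and it appears to be the simplest route available so far. Its proof combines a positivity argument and a dependent random choice (``sifting'') with Croot--Sisask almost-periodicity \cite{cs} and Chang's lemma, inside a density increment over Bohr sets or generalized progressions.

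Here we prove the following from first principles. It contains Schoen's theorem, but is weaker than the quasipolynomial bound.

\begin{theorem}\label{main}
For every $c\in(0,1)$ there is a constant $C$ such that, for all $k$,
$$W(3,k)\le\exp(Ck^{1-c})\,.$$
\end{theorem}

Following \cite{green,crs}, we pass to a set $A$ of density $\delta\gg k^{-2}$ such that $A-A$ has no $k$-term progression. We keep $A$ fixed and repeatedly enlarge a set of frequencies, so that its share of $\sum_r|\h{1_A}(r)|^2$ grows by a constant factor. Two ingredients come from Kelley and Meka: the sifting in Lemma~\ref{increment}, and the positivity argument in Lemma~\ref{moment}, which we use in a Fourier form pointed out in \cite[Section~1]{bs}.

The new step is the estimate \eqref{l1}. It shows that, if one sifts at a well-chosen moment, Chang's lemma can be applied directly to the sifted set at a threshold $\delta^{\varepsilon}$. This removes almost-periodicity, and with it the need for approximately translation invariant sets, so that a Fej\'er kernel can replace regular Bohr sets.

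The moment is chosen by pigeonholing, and this idea has close relatives. Schoen \cite{schoen-freiman} used an iteration to raise the threshold in Chang's lemma in his work on Freiman's theorem. Raghavan \cite{raghavan} sifts repeatedly until a Fourier sum similar to \eqref{l1} is controlled, and then applies almost-periodicity. Leng and Mili\'cevi\'c \cite{lm} find Fourier mass on a small span, with a polynomial loss, when the higher moments stay bounded; in their application to Roth's theorem they use almost-periodicity when the moments grow.

\section{Notation}

Throughout, $k\ge3$, $N>k$ is a prime, $G=\Z/N\Z$ and $e(t)=e^{2\pi it/N}$. For $f:G\to\mathbb C$ we put
$$\h f(r)=\sum_{x\in G}f(x)e(-rx)\,.$$
A \emph{measure} is a function $\mu:G\to[0,1]$ with sum $1$, and $\E_\mu f=\sum_xf(x)\mu(x)$. Thus $|\h\mu|\le\h\mu(0)=1$ and $\E_\mu e(rx)=\h\mu(-r)=\overline{\h\mu(r)}$.

We call $S\subseteq G$ \emph{symmetric} if $S=-S$ and $0\in S$. We write $nS$ for the $n$-fold sumset, with $0S=\{0\}$, and $j\cdot S$ for the dilate $\{js:s\in S\}$. The spectrum of a measure and the span of a set are
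$$\Delta_\theta(\sigma)=\{r:|\h\sigma(r)|\ge\theta\},\qquad
\Span(\Lambda)=\Big\{\sum_{\lambda\in\Lambda}\varepsilon_\lambda\lambda:\ \varepsilon_\lambda\in\{-1,0,1\}\Big\}.$$

The first lemma is Chang's lemma \cite{chang} relative to a measure. Relative versions are well known (see Sanders \cite{sanders}), and the proof is the usual one by Riesz products.

\begin{lemma}\label{chang}
Let $\mu$ and $\sigma$ be measures with $\sigma\le K\mu$, and suppose that $\h\mu$ vanishes outside a symmetric set $T$. Then for every $\theta>0$ there is a set $\Lambda$ with
$$|\Lambda|\le4\theta^{-2}\log K\qquad\text{and}\qquad\Delta_\theta(\sigma)\subseteq T+\Span(\Lambda)\,.$$
\end{lemma}

\begin{proof}
Take a maximal $\Lambda\subseteq\Delta_\theta(\sigma)$ such that no sum $\sum\varepsilon_\lambda\lambda$, with $\varepsilon_\lambda\in\{-1,0,1\}$ not all zero, lies in $T$. Maximality gives the inclusion. Put
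$$h_\lambda(x)=\tfrac12\operatorname{Re}\big(\h\sigma(\lambda)e(\lambda x)\big),\qquad H=\prod_{\lambda\in\Lambda}(1+h_\lambda)\,.$$
Expanding the product shows that $\E_\mu H=1$. Also $|h_\lambda|\le\frac12|\h\sigma(\lambda)|$ and $\E_\sigma h_\lambda=\frac12|\h\sigma(\lambda)|^2$. Since $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$, Jensen's inequality gives
$$\tfrac14\theta^2|\Lambda|\le\E_\sigma\log H\le\log\E_\sigma H\le\log K\,,$$
as required.
\end{proof}

The second lemma constructs a Fej\'er kernel. From now on
$$L=\lceil400k^2\log N\rceil\,.$$

\begin{lemma}\label{kernel}
For every symmetric set $S$ there is a measure $\mu$ with $\mu(0)\le|LS|/N$ such that $\h\mu$ is real, vanishes outside $LS$, and is at least $1-\frac1{100k}$ on $kS$.
\end{lemma}

\begin{proof}
Put $\eta=1/(100k)$, and let $i\ge0$ be least such that $P=(ik)S$ satisfies $|P+kS|\le(1+\eta)|P|$. Then $(1+\eta)^i\le|P|\le N$, so $i\le200k\log N$ and $P\subseteq P-P\subseteq LS$. Define
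$$\mu(x)=\frac{|\h{1_P}(x)|^2}{N|P|},\qquad\text{so that}\qquad\h\mu(r)=\frac{|P\cap(P+r)|}{|P|}\,.$$
This is a measure, $\mu(0)=|P|/N$, and $\h\mu$ vanishes outside $P-P$. If $r\in kS$ then $P$ and $P+r$ both lie in $P+kS$, so $\h\mu(r)\ge1-\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $A\subseteq G$ have size $\delta N$, where $0<\delta\le1/10$. Write
$$F(x)=\frac{|A\cap(A+x)|}{|A|}=\sum_ra(r)e(rx),\qquad a(r)=\frac{|\h{1_A}(r)|^2}{N|A|}\,.$$
Then $0\le F\le1$ and $F$ vanishes outside $A-A$. Moreover $a(-r)=a(r)$, $a(0)=\delta$ and $\sum_ra(r)=1$. For a symmetric set $S$ put
$$a(S)=\sum_{r\in S}a(r),\qquad Q_p(S)=\Big(\sum_{r_1+\dots+r_p\in S}a(r_1)\cdots a(r_p)\Big)^{1/p}.$$
Both quantities lie in $[\delta,1]$.

We shall use one inequality twice. Let $g(x)=\sum_rb(r)e(rx)$ be real-valued with $|b|\le a$, let $p$ be even, and let $\mu$ be a measure with $\h\mu=0$ outside a symmetric set $T$. Then
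\begin{equation}\label{majorant}
\E_\mu|g|^p=\sum_{r_1,\dots,r_p}b(r_1)\cdots b(r_p)\,\h\mu(-r_1-\dots-r_p)\le Q_p(T)^p\,.
\end{equation}

The key lemma turns the moment $Q_p(S)$ into Fourier mass, at the cost of a few new generators.

\begin{lemma}\label{increment}
Let $S$ be symmetric and let $m,p\ge2$ be integers, with $p$ even. Then there is a set $\Lambda$ with $|\Lambda|\le400m^mp\,\delta^{-4/m}\log(1/\delta)$ such that
$$a\big(L^mS+\Span(\Lambda)\big)\ge0.7\,Q_p(S)\,.$$
\end{lemma}

\begin{proof}
The numbers $R_i=Q_{m^ip}(L^iS)$, $0\le i\le m$, lie in $[\delta,1]$. Hence there is a least $i<m$ with
$$R_{i+1}\le\delta^{-1/m}R_i\,,$$
and by minimality $R_i\ge R_0=Q_p(S)$. Put $q=m^ip$, and let $\mu$ be the measure given by Lemma~\ref{kernel} for $L^iS$. Thus $\h\mu\ge0.99$ on $L^iS$, and $\h\mu=0$ outside $T=L^{i+1}S\subseteq L^mS$.

We first sift. Define $V\ge0$ by
$$V^q=\sum_{x,y}\mu(x)\mu(y)F(x-y)^q=\sum_{r_1,\dots,r_q}a(r_1)\cdots a(r_q)\,\h\mu(r_1+\dots+r_q)^2\,.$$
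The right-hand side shows that $V\ge\delta$ and $V\ge0.99R_i$. Let $U$ be the intersection of $q-1$ independent, uniformly random translates of $A$. Two given points $x,y$ both lie in $U$ with probability $(\delta F(x-y))^{q-1}$. By H\"older's inequality, the expected value of
\begin{equation}\label{sift}
\sum_{x,y\in U}\mu(x)\mu(y)\big(F(x-y)-0.9V\big)
\end{equation}
is therefore at least $\delta^{q-1}(V^q-0.9V\cdot V^{q-1})\ge\delta^{2q}$. Fix $U$ for which \eqref{sift} is at least $\delta^{2q}$. As $F\le1$, we have $\mu(U)\ge\delta^q$, so the measure $\sigma=1_U\mu/\mu(U)$ satisfies $\sigma\le\delta^{-q}\mu$. As \eqref{sift} is positive,
\begin{equation}\label{l2}
\sum_ra(r)|\h\sigma(r)|^2=\sum_{x,y}\sigma(x)\sigma(y)F(x-y)\ge0.9V\ge0.8R_i\,.
\end{equation}

Next we show that this sum is not much larger without the square. Let $g(x)=\sum_rb(r)e(rx)$, where $b(r)=a(r)\h\sigma(r)/|\h\sigma(r)|$, and $b(r)=0$ if $\h\sigma(r)=0$. The function $g$ is real because $b(-r)=\overline{b(r)}$. By H\"older's inequality, the bound $\sigma\le\delta^{-q}\mu$ and \eqref{majorant},
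\begin{equation}\label{l1}
\sum_ra(r)|\h\sigma(r)|=\E_\sigma g\le\big(\delta^{-q}\,\E_\mu|g|^{mq}\big)^{\frac1{mq}}\le\delta^{-1/m}R_{i+1}\le\delta^{-2/m}R_i\,.
\end{equation}

Take $\theta=\delta^{2/m}/10$. By \eqref{l1}, the frequencies outside $\Delta_\theta(\sigma)$ contribute at most $0.1R_i$ to the first sum in \eqref{l2}. Since $|\h\sigma|\le1$, it follows that
$$a(\Delta_\theta(\sigma))\ge0.7R_i\ge0.7\,Q_p(S)\,.$$
Lemma~\ref{chang} with $K=\delta^{-q}$ now gives the required set $\Lambda$.
\end{proof}

The other lemma says that missing progressions make the moment larger than the mass.

\begin{lemma}\label{moment}
Suppose that there is no $x\ne0$ with $x,2x,\dots,kx\in A-A$. Let $S$ be symmetric with $|LS|\le N/2$, and let $p\ge10\log(3k)$ be even. Then for some $1\le j\le k$
$$Q_p(j^{-1}\cdot LS)\ge1.6\,a(S)\,.$$
\end{lemma}

\begin{proof}
Let $\mu$ be the measure given by Lemma~\ref{kernel} for $S$, and put $f(x)=\sum_{r\in S}a(r)e(rx)$. Then $f$ is real, $f\le a(S)$, and
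$$\E_\mu\sum_{j=1}^k\big(a(S)-f(jx)\big)=\sum_{j=1}^k\sum_{r\in S}a(r)\big(1-\h\mu(jr)\big)\le\frac{a(S)}{100}\,.$$
Choose $x$ according to $\mu$. By Markov's inequality, with probability at least $0.9$ we have $f(jx)\ge0.9\,a(S)$ for all $j\le k$. With probability at least $1/2$ we have $x\ne0$, and then $F(jx)=0$ for some $j\le k$. So there is a fixed $j\le k$ such that, with probability at least $1/(3k)$, the function $g=2f-F$ satisfies $g(jx)\ge1.8\,a(S)$.

The coefficients of $g$ are $\pm a(r)$. The distribution $\nu$ of $jx$ has $\h\nu(r)=\h\mu(jr)$, which vanishes outside $j^{-1}\cdot LS$. Hence \eqref{majorant} gives
$$Q_p(j^{-1}\cdot LS)\ge\big(\E_\nu|g|^p\big)^{1/p}\ge1.8\,(3k)^{-1/p}a(S)\ge1.6\,a(S)\,,$$
because $(3k)^{-1/p}\ge e^{-1/10}\ge0.9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $m\ge17/(1-c)$; implied constants may depend on $m$. Let $\{1,\dots,M\}=X\cup Y$, where $X$ has no three-term and $Y$ no $k$-term progression. We must show that $\log M\ll k^{1-c}$, and we may suppose that $k\ge3$ and $M\ge100k$.

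Since $X$ meets every block of $k$ consecutive integers in $\{1,\dots,M\}$, it has a subset $X'$ of at least $M/(4k)$ elements of the same parity. Each pair of elements of $X'$ has its midpoint in $\{1,\dots,M\}$. So for some $s$ the set
$$A=\{t\ge1:\ s-t,\ s+t\in X'\}$$
has at least $\binom{|X'|}{2}/M\gg M/k^2$ elements. For $t,t'\in A$, the integer $s+(t-t')/2$ is the midpoint of the distinct elements $s+t$ and $s-t'$ of $X'$, so it belongs to $Y$. Hence $A-A$ contains no $k$-term progression.

Choose a prime $N$ with $10M<N\le20M$ and regard $A$ as a subset of $G$. Its density satisfies $k^{-2}\ll\delta\le1/10$. If $x,2x,\dots,kx\in A-A$ in $G$, then their representatives $y_1,\dots,y_k\in(-M,M)$ satisfy $y_{j+1}=y_j+y_1$ in $\Z$, because $3M<N$. This forces $x=0$, so $A$ satisfies the hypothesis of Lemma~\ref{moment}.

Put $p=2\lceil5\log(3k)\rceil$ and $S_0=\{0\}$. As long as $|LS_n|\le N/2$, apply Lemma~\ref{moment} to $S_n$ and then Lemma~\ref{increment} to the resulting set $j_n^{-1}\cdot LS_n$. We obtain a symmetric set
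$$S_{n+1}=j_n^{-1}\cdot L^{m+1}S_n+\Span(\Lambda_n)$$
with
$$a(S_{n+1})\ge0.7\cdot1.6\,a(S_n)\ge1.1\,a(S_n)\,.$$
Here $|\Lambda_n|\le d$ for an integer $d\ll k^{8/m}\log^2k$ that does not depend on $n$. Since $a(S_0)=\delta$ and $a(S_n)\le1$, the process stops at some $n$ with $1\le n\ll\log k$, and then $|LS_n|>N/2$.

By induction, $S_n$ is contained in the set of integer combinations of a list of at most $nd$ elements, with coefficients of absolute value at most $L^{(m+1)n}$. Indeed, at step $i$ we multiply the list by $j_i^{-1}$ and append the elements of $\Lambda_i$. Therefore
$$N/2<|LS_n|\le\big(2L^{(m+1)n+1}+1\big)^{nd}\,.$$
Taking logarithms and using $\log L\ll(\log k)\sqrt{\log N}$, we get
$$\log N\ll n^2d\log L\ll k^{8/m}(\log k)^5\sqrt{\log N}\,.$$
Thus $\log M\le\log N\ll k^{16/m}(\log k)^{10}\ll k^{17/m}\le k^{1-c}$.
\end{proof}

\end{document}
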